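# ANISOTROPIC GEODESIC FLUID BODIES WITH ARBITRARY EXTERIOR FIELDS IN GENERAL RELATIVITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geodesic condition for a bounded, irrotational, non-dissipative anisotropic fluid is integrated without assuming any symmetry. It is shown that a vacuum field can be matched to such a fluid if and only if the matching surface is in irrotational free fall. For fields close to that of Schwarzschild, the density and stresses can be kept close to those of a prescribed geodesic sphere, so that strict energy conditions are preserved. As an example we obtain geodesic collapse with an exactly Kerr exterior. It exists for every spin, and satisfies the dominant energy condition for small spin.

## 1 Introduction

A perfect fluid surrounded by vacuum can move geodesically only if it is dust. This restriction disappears when the principal stresses are unequal. Indeed, for a non-dissipative fluid

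$$T_{\mu\nu}=\rho\,u_\mu u_\nu+S_{\mu\nu},\qquad S_{\mu\nu}u^\nu=0,\tag{1}$$

the four-acceleration obeys

$$\rho\,a^\alpha+(\delta^\alpha_\mu-u^\alpha u_\mu)\,S^{\mu\nu}{}_{;\nu}=0 .\tag{2}$$

Free fall therefore requires only that the stresses balance among themselves.

Herrera, Martín and Ospino [1] exploited this fact in spherical symmetry. They integrated the geodesic condition, obtained the relation $m=\omega^2R/2$ between mass, velocity and areal radius, and matched the resulting generalized Tolman–Bondi [2] spheres to the Schwarzschild field. The spherical problem is now well understood. Its general solution is contained in [3] and was classified by Ivanov [4], who later included heat flux [5].

Much less is known without spherical symmetry. Shear-free geodesic fluids were analyzed in [6], and the axially symmetric geodesic classes studied in [7] do not radiate. The Szekeres dust balls have no symmetry, but their exterior is still that of Schwarzschild [8]. General dust bodies can be evolved from Cauchy data [9], in which case the exterior is an outcome and cannot be prescribed. There are stationary anisotropic interiors for the Kerr metric [10], while in a recent exact rotating analogue [11] of Oppenheimer–Snyder collapse [12] the exterior is not Kerr during the evolution.

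Our purpose is to remove the symmetry assumption from both the integration and the matching in [1]. On any compact interval of proper time we prove the following.

- Near any body without symmetries, the general solution is given by an ordinary differential equation in time containing a free tensor field (Theorem 1).
- **Every** vacuum field outside a surface in irrotational free fall is the exterior of a geodesic anisotropic body (Theorem 2). No symmetry or smallness is required.
- Every such field close to that of a geodesic sphere has a source with nearly the same density and stresses (Theorem 3).

Some of the tools come from other problems. Solving a constraint by corrections supported in a given region is the method of initial data gluing [13], and operators of Bogovskii type were used for that purpose by Mao, Oh and Tao [14]. The momentum constraint is known to define horizontal curves in the space of metrics [15], and we steer such curves by the averaging method of control theory [16]. The quadratic term which makes this possible is the analogue of the momentum of short gravitational waves [17]. Nonlinear terms are also used to remove obstructions to gluing in [14, 18].

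Section 2 contains the field equations and junction conditions, and Section 3 the integration. Arbitrary exteriors are treated in Section 4 and energy conditions in Section 5. Section 6 presents the rotating model, and Section 7 discusses the results.

## 2 Field Equations and Junction Conditions

The four-velocity of a geodesic irrotational fluid is a gradient. In comoving coordinates $u=\partial_t$, and

$$ds^2=dt^2-h_{ij}(t,x)\,dx^idx^j,\qquad t\in I=[t_0,t_1],\quad x\in B,\tag{3}$$

where $B$ is the closed unit ball. Dots denote $\partial_t$, and Latin indices are moved with $h$. All three principal stresses $P_i$, the eigenvalues of $S^i_j$, may differ.

With $K=\dot h/2$ and $\Theta=K^i_i$, the Einstein equations give

$$16\pi\rho={}^{(3)}\!R+\Theta^2-K_{ij}K^{ij},\tag{4}$$

$$8\pi S^i_j={}^{(3)}G^i_j+\partial_tK^i_j+\Theta K^i_j-\delta^i_j\left(\dot\Theta+\tfrac12\Theta^2+\tfrac12K_{kl}K^{kl}\right).\tag{5}$$

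To write the remaining equations, define for a symmetric tensor $v$

$$\sigma_h(v)^{ij}=\sqrt{\det h}\,(v^{ij}-h^{ij}v^k_k),\qquad (L_h\sigma)^i=\partial_j\sigma^{ij}+\Gamma^i_{jk}\sigma^{jk},\qquad J_hv=L_h\sigma_h(v).$$

The map $\sigma_h$ is invertible at each point. The energy flux measured by $u$ is a non-zero multiple of $J_h\dot h$. Hence the geodesics $x=\mathrm{const}$ are the flow lines of a fluid (1) if and only if

$$J_h\dot h=0 .\tag{6}$$

This is the form that the geodesic condition takes here. A smooth solution of (6) on $I\times B$ will be called a *geodesic body*. Its density and stresses follow from (4) and (5).

In spherical symmetry $h=X^2dr^2+R^2d\Omega^2$, and (6) says that $\mathcal E=R'/X$ depends on $r$ only. In terms of the velocity $\omega=\dot R/\mathcal E$ used in [1],

$$1-\frac{2m}{R}=\mathcal E^2(r)\,(1-\omega^2).\tag{7}$$

The relation found in [1] is the case $\mathcal E=1$. The value at the centre, used there to fix the integration constant, fixes only $\mathcal E(0)$. The general integral (7) is known [3, 4].

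Next we consider the surface $\Sigma=I\times\partial B$. Put $z=|x|-1$, let $y^A$ be angular coordinates, and write

$$h=N^2dz^2+\gamma_{AB}(dy^A+b^Adz)(dy^B+b^Bdz).$$

The outward unit normal is $n=N^{-1}(\partial_z-b^A\partial_A)$. The first and second fundamental forms of $\Sigma$ are

$$dt^2-\gamma_{AB}\,dy^Ady^B,\qquad 2p_A\,dt\,dy^A-k_{AB}\,dy^Ady^B,\tag{8}$$

where

$$p_A=K(n,\partial_A)=\frac{\gamma_{AB}\dot b^B}{2N},\qquad k=\frac{\partial_z\gamma-\mathcal L_b\gamma}{2N}.\tag{9}$$

We call $(\gamma,p,k)$ at $z=0$ the *surface data*.

By an *exterior* we mean a smooth vacuum spacetime with timelike inner boundary $\Sigma=I\times S^2$. We say that $\Sigma$ is in *free fall* if the curves $y=\mathrm{const}$ are geodesics of the exterior, with proper time $t$, orthogonal to the spheres $t=\mathrm{const}$.

This holds exactly when the fundamental forms have the shape (8). Indeed, the first form then makes these curves geodesics of $\Sigma$, and the absence of a $dt^2$ term in the second makes their normal curvature vanish.

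The Darmois conditions require both forms to be continuous. Thus free fall is necessary for matching to a geodesic body, and the matching is achieved when the surface data agree. No surface layer is then present.

## 3 Integrating the Geodesic Condition without Symmetry

We first solve (6) to all orders at the surface. We then invert $J_h$ by tensors which leave the surface data unchanged.

### 3.1 The equation at the surface

Let $(\gamma,p,k)$ be the data of an exterior in free fall, and let $h_*$ be any smooth family of metrics on $B$.

Near $z=0$, keep $N=N_*$. Add to $b_*$ a field independent of $z$ which vanishes at $t_0$, and add to $\gamma_*$ a term affine in $z$. By (9), these additions can be chosen so as to produce the given data. The result is positive definite in a thin collar, where we join it to $h_*$ with a cutoff. Call this family $h$.

The Codazzi equation expresses the component $G(u,n)$ of the Einstein tensor in terms of the forms (8). Since the exterior is vacuum, the normal component of $J_h\dot h$ vanishes on $\Sigma$ for every family with these data.

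Suppose now that $J_h\dot h=z^l j(t,y)+O(z^{l+1})$ with $l\ge0$. Add to $h$ the term $z^{l+1}C_l$, where

$$C_l=\psi(t,y)\,h|_{z=0}+2\beta_A(t,y)\,dy^Adz .$$

Tangential derivatives of this term, and terms nonlinear in it, contribute only at order $z^{l+1}$. The coefficient $j$ therefore changes by

$$(l+1)\sqrt{\det h}\,\left(N^{-2}\gamma^{AB}\dot\beta_B\,\partial_A-2N^{-1}\dot\psi\,n\right)+\text{terms linear in undifferentiated }\psi,\beta .\tag{10}$$

For $l\ge1$, cancelling $j$ is thus a linear system of ordinary differential equations in $t$ at each $y$. We solve it on $I$ with zero initial values. The addition is $O(z^2)$, so the data do not change.

For $l=0$ we take $\psi=0$ and solve only the two tangential equations. The addition leaves $N$, $b$, $\gamma$ and $\partial_z\gamma$ unchanged at $z=0$. The data are again the same, and so the normal component vanishes automatically.

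Finally, we sum the corrections by Borel's method, as $\sum_l\chi(z/\delta_l)z^{l+1}C_l$ with a cutoff $\chi$. The $l$-th term has $C^l$ norm $O(\delta_l)$. If the $\delta_l$ are small and decrease fast enough, the sum is smooth and preserves positivity.

If $h_*$ is a geodesic body and the data tend to its own in $C^\infty$, then the first modification and each $C_l$ tend to zero. We may then keep the collar and $\delta_0,\dots,\delta_4$ fixed, and make the remaining sum as small as we wish in $C^5$. We have proved:

**Lemma 1.** *There is a smooth family $h_0$ with data $(\gamma,p,k)$, equal to $h_*$ for $|x|\le1/2$, such that $J_{h_0}\dot h_0$ vanishes to infinite order on $\Sigma$. If $h_*$ is a geodesic body, $h_0$ can be chosen to tend to $h_*$ in $C^5(I\times B)$ as the data tend to those of $h_*$ in $C^\infty$.*

### 3.2 Inverting the constraint operator

Call a metric on $B$ *asymmetric* if it has no non-zero Killing field in the interior of $B$.

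Let $\|\cdot\|_s$ be the Sobolev norm of $W^{s,4}(B)$, taken on Cartesian components. Let $W^s$ be the closure in this norm of the *test fields*, that is, the smooth fields with compact support in the interior. Thus $W^0=L^4$. For $s\ge1$, $W^{s,4}$ is an algebra and $W^s$ is an ideal in it. The embedding $W^1\subset C^0$ is compact.

We use Bogovskii's theorem [19]. Given a test function $\eta$ with $\int\eta=1$, there is a linear operator $\mathcal D$, bounded from $W^s$ to $W^{s+1}$ for every integer $s\ge0$, such that $\partial_j\mathcal D^jf=f-\eta\int f$.

A symmetric version (compare [14]) follows by Belinfante's symmetrization. For a vector $f$, put

$$A^{ij}=\mathcal D^jf^i,\qquad C^{ijk}=\mathcal D^kA^{[ij]},\qquad(\mathcal Sf)^{ij}=A^{(ij)}+\partial_k(C^{ikj}+C^{jki}).$$

Then $\mathcal S:W^s\to W^{s+1}$ is bounded, and

$$\partial_j(\mathcal Sf)^{ij}=f^i-(\mathcal Pf)^i,\qquad(\mathcal Pf)^i=\eta\int f^i+\partial_k\eta\int A^{[ik]} .$$

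Consequently $L_h\mathcal S=1-\mathcal P+\Gamma\mathcal S$ differs from the identity on $L^4$ by a compact operator. Its range is closed and has finite codimension.

Let $\bar h$ be smooth and asymmetric. A one-form in $L^{4/3}$ which annihilates $L_{\bar h}\sigma$ for all test tensors $\sigma$ solves Killing's equation weakly. It is then smooth by elliptic regularity, and so it vanishes. Hence these $L_{\bar h}\sigma$ are dense in $L^4$. It follows that there is a finite-dimensional space $\mathcal F$ of test tensors such that

$$L^4\times\mathcal F\ni(f_1,w)\longmapsto L_h(\mathcal Sf_1+w)\in L^4$$

is onto for $h=\bar h$. Its kernel is finite-dimensional, so it has a bounded right inverse $f\mapsto(f_1,w)$. By the Neumann series, a right inverse persists for $h$ near $\bar h$ in $W^{1,4}$ and depends smoothly on $h$. We set

$$Qf=\sigma_h^{-1}(\mathcal Sf_1+w),\qquad\text{so that}\quad J_hQf=f .$$

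To control higher derivatives, observe that

$$f_1=f+\mathcal Pf_1-\Gamma(\mathcal Sf_1+w)-\operatorname{div}w .\tag{11}$$

Let $s\ge1$, $h\in W^{s+1,4}$ and $f\in W^s$. If $f_1\in W^{s-1}$, the right side of (11) lies in $W^s$. By induction, $f_1$ lies in $W^s$ and depends smoothly on $h$ in these norms. The Moser estimates for products and compositions give $\|\Gamma\|_s\le C(1+\|h\|_{s+1})$, and then

$$\|Qf\|_{s+1}\le C\left[\|f\|_s+(1+\|h\|_{s+1})\|f\|_{s-1}\right].\tag{12}$$

Here $C$ depends on $h$ only through a bound for $\|h\|_s$.

For a family of asymmetric metrics, we cover $I$ by finitely many intervals and combine these right inverses with a partition of unity in $t$. This gives:

**Lemma 2.** *Let $h_0(t)$ be a smooth family of asymmetric metrics. For some $\delta>0$ there are operators $Q=Q_{t,h}$ with $J_hQ=1$, defined for $\|h-h_0(t)\|_1<\delta$. For each $s\ge0$, $Q$ is a bounded operator $W^s\to W^{s+1}$ depending smoothly on $t$ and on $h\in W^{s+1,4}$. For $s\ge1$ it satisfies (12).*

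### 3.3 The general integral

Let $h_0$ satisfy the conclusions of both lemmas. Write $h=h_0+q$, and define

$$F(t,q)=-QJ_h\dot h_0,\qquad\Pi(t,q)=1-QJ_h .$$

Then $J_h\Pi=0$ and $J_h(\dot h_0+F)=0$. Hence (6) follows from

$$\dot q=F(t,q)+\Pi(t,q)\,v(t),\tag{13}$$

whatever the tensor $v$. Conversely, a solution of (6) satisfies (13) with $v=\dot q$.

Equation (13) loses no derivatives. Indeed, if $q\in W^{s+1}$, both terms of

$$J_h\dot h_0=J_{h_0}\dot h_0+(J_{h_0+q}-J_{h_0})\dot h_0\tag{14}$$

belong to $W^s$, the first by Lemma 1. Suppose that $v$ and $q(t_0)$ are smooth and vanish to infinite order on the surface. Then (13) is a smooth ordinary differential equation in each of the Banach spaces $W^s$, $s\geq1$, in the region $\|q\|_1<\delta$.

Suppose further that its solution exists throughout $I$ in $W^s$. The norms $\|J_h(\dot h_0+v)\|_{s-1}$ and $\|J_h(\dot h_0+v)\|_s$ are at most $C$ and $C(1+\|q\|_{s+1})$ respectively. By (12), the local solution in $W^{s+1}$ obeys

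$$\|\dot q\|_{s+1}\le C(1+\|q\|_{s+1}).$$

By Gronwall's inequality it too exists throughout $I$. A solution in $W^1$ is therefore smooth in $t$ with values in every $W^s$, and we have:

**Theorem 1.** *Let $v$ and $q(t_0)$ be smooth and vanish to infinite order on the surface. If $q$ solves (13) on $I$ with $\|q\|_1<\delta$, then $q$ is smooth and vanishes to infinite order on the surface, and $h_0+q$ is a geodesic body with the surface data of $h_0$. Every geodesic body which agrees with $h_0$ to infinite order on $\Sigma$ and satisfies $\|h-h_0\|_1<\delta$ is obtained in this way.*

Any geodesic body with asymmetric slices may itself serve as $h_0$.

We shall need a supply of asymmetric metrics. Take $\bar h=dr^2/(1-\kappa r^2)+r^2d\Omega^2$ near the origin, with $\kappa$ constant. Let $\chi$ equal $1$ near the origin and have arbitrarily small support. For small $\epsilon>0$, put

$$\hat h=U^4\bar h,\qquad U=1+\epsilon\,\chi\,(x_1^4+2x_2^4+3x_3^4).\tag{15}$$

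The scalar curvature of $\hat h$ is

$$U^{-5}(6\kappa U-8\bar\Delta U)=6\kappa-96\epsilon\,(x_1^2+2x_2^2+3x_3^2)+O(r^4).$$

A Killing field must vanish at this non-degenerate critical point. Its derivative there is antisymmetric and commutes with the Hessian, whose eigenvalues are distinct, so the derivative vanishes too. The field is therefore zero. Thus any metric on $B$ which is a constant multiple of $\hat h$ near the origin is asymmetric.

## 4 Matching to an Arbitrary Exterior

Consider any exterior in free fall. Apply Lemma 1 with $h_*$ equal to the time-independent metric (15), with $\kappa=0$. The resulting $h_0(t)$ are asymmetric. By Theorem 1, it remains to choose $v$ so that the solution of (13) with $q(t_0)=0$ stays in $\|q\|_1<\delta$ throughout $I$.

The difficulty is that $F$ is not small, and $\Pi v$ cannot cancel it, since $J_h\Pi v=0$. We shall cancel it on average, using rapid oscillations.

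### 4.1 Commutators

Fix $(t,q)$ with $\|q\|_1<\delta$. Let $J'[A]$ be the derivative of $J_h$ with respect to $h$ in the direction $A$, and define

$$\Omega(A,B)=J'[A]B-J'[B]A .$$

From the form of $J_h$,

$$\|\Omega(A,B)\|_0\le C\left(\|A\|_1\|B\|_{L^\infty}+\|A\|_{L^\infty}\|B\|_1\right).\tag{16}$$

For fixed $A,B\in W^1$, regard $\Pi A$ and $\Pi B$ as vector fields in the variable $q$. Their commutator is defined by $[X,Y]=Y'X-X'Y$, where a prime is now the derivative in $q$. Differentiating the identities $J_h\Pi A=J_h\Pi B=0$ gives

$$J_h[\Pi A,\Pi B]=-\Omega(\Pi A,\Pi B).\tag{17}$$

We claim that the fields $\Omega(\Pi A,\Pi B)$ span a dense subspace of $L^4$.

To see this, fix $m\in\{1,2,3\}$ and put $\xi=dx^m$. The Gram–Schmidt process gives $h$-orthonormal one-forms $e_1,e_2\in W^{1,4}$ orthogonal to $\xi$. For a test function $\varphi$, set

$$c=\varphi\,(e_1\otimes e_1-e_2\otimes e_2),\qquad Z=c\,e^{i\mu x^m},$$

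and let $\mu\to\infty$. All operators are extended complex-linearly.

The tensor $c$ is traceless and orthogonal to $\xi$. Hence $J_hZ=e^{i\mu x^m}J_hc$, which tends weakly to zero in $L^4$. Then $Z-\Pi Z=QJ_hZ$ tends weakly to zero in $W^1$. It is therefore bounded in $W^1$ and tends to zero uniformly. Since $Z$ is uniformly bounded and $\|Z\|_1=O(\mu)$, (16) yields

$$\Omega(\Pi Z,\Pi\bar Z)=\Omega(Z,\bar Z)+o(\mu)\quad\text{in }L^4 .$$

In $J'[Z]\bar Z$ the phases cancel in the variation of $\sigma_h$. The only term of order $\mu$ thus comes from the variation of $\Gamma$, and it equals

$$i\mu\sqrt{\det h}\;h^{il}\left(\xi_jc_{lk}-\tfrac12\xi_lc_{jk}\right)c^{jk}=-i\mu\sqrt{\det h}\;\varphi^2h^{im}.$$

The term $J'[\bar Z]Z$ is the complex conjugate of $J'[Z]\bar Z$. Also $\Omega(\Pi Z,\Pi\bar Z)=-2i\,\Omega(\Pi\operatorname{Re}Z,\Pi\operatorname{Im}Z)$. We obtain

$$\mu^{-1}\,\Omega(\Pi\operatorname{Re}Z,\Pi\operatorname{Im}Z)^i\longrightarrow\sqrt{\det h}\;\varphi^2h^{im}\quad\text{in }L^4 .\tag{18}$$

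Every test function is a difference of squares of test functions, and multiplication by $\sqrt{\det h}\,h^{ij}$ is an isomorphism of $L^4$. The claim follows.

### 4.2 The averaged equation

At the point $(t,q)$, take finitely many pairs $A_j,B_j$ and put $v=-\sum_j[\Pi A_j,\Pi B_j]$. By (17),

$$F+\Pi v+\sum_j[\Pi A_j,\Pi B_j]=-Q\Big(J_h\dot h_0+\sum_j\Omega(\Pi A_j,\Pi B_j)\Big).$$

By the claim, the pairs can be chosen so that this has $W^1$ norm less than $\delta/(2|I|)$, where $|I|=t_1-t_0$. By continuity we may replace $v,A_j,B_j$ by test tensors. With these tensors held fixed, the bound on the left side persists in a neighbourhood of $(t,q)$.

These neighbourhoods cover the metric space $I\times\{\|q\|_1<\delta\}$. We combine the corresponding vector fields by a locally finite, locally Lipschitz partition of unity. The result is a locally Lipschitz field of norm less than $\delta/(2|I|)$. Its integral curve starting at $q=0$ exists throughout $I$ and satisfies $\|q\|_1\le\delta/2$.

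The graph of this curve is compact, so it meets the supports of only finitely many members of the partition. The curve therefore solves an equation

$$\dot q=F+\Pi v_0(t)+\sum_{j=1}^{n}c_j(t)\,[\Pi A_j,\Pi B_j].\tag{19}$$

Here the $A_j,B_j$ are fixed test tensors, the $c_j$ are continuous, and $v_0$ is a finite combination of test tensors with continuous coefficients.

We approximate all these coefficients uniformly by smooth ones. By continuous dependence, (19) then has a solution $\bar q$ on $I$ with $\bar q(t_0)=0$ and $\|\bar q\|_1\le3\delta/4$.

### 4.3 Realizing the average

In (13) we now choose

$$v=v_0+\sqrt\nu\,\sum_{j=1}^n\sqrt{2j}\,\left(c_jA_j\cos j\nu t+B_j\sin j\nu t\right),\tag{20}$$

with $\nu$ large. Put $X_j=c_j\Pi A_j$, $Y_j=\Pi B_j$, $F_0=F+\Pi v_0$ and $\tau=\nu t$, and define

$$V=\sum_j\sqrt{2j}\,(X_j\cos j\tau+Y_j\sin j\tau),\qquad V_1=\sum_j\sqrt{2/j}\,(X_j\sin j\tau-Y_j\cos j\tau).$$

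Equation (13) reads $\dot q=F_0+\sqrt\nu\,V$, and $\partial_\tau V_1=V$. The mean of $-V_1'V$ over $\tau$ is $\sum_j[X_j,Y_j]$. Hence $-V_1'V-\sum_j[X_j,Y_j]$ has a periodic primitive $V_2$ in $\tau$.

By compactness, the fields $F_0,X_j,Y_j$ and their first two derivatives are bounded on a thin tube about the graph of $\bar q$. As long as $q$ stays in this tube, differentiation gives

$$\frac{d}{dt}\left(q-\nu^{-1/2}V_1-\nu^{-1}V_2\right)=F_0+\sum_j[X_j,Y_j]+O(\nu^{-1/2}).$$

Integrating and subtracting (19), we find

$$\|q(t)-\bar q(t)\|_1\le C\nu^{-1/2}+C\int_{t_0}^t\|q-\bar q\|_1\,dt',$$

with $C$ independent of $\nu$. By Gronwall's inequality, for large $\nu$ the solution never leaves the tube. It exists throughout $I$ and satisfies $\|q\|_1<\delta$.

The tensor (20) is smooth and vanishes near the surface, so Theorem 1 applies. Together with the necessity shown in Section 2, this proves:

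**Theorem 2.** *An exterior can be matched along its whole boundary $\Sigma=I\times S^2$ to a smooth geodesic body, without a surface layer, if and only if $\Sigma$ is in free fall.*

## 5 Energy Conditions

The oscillations (20) leave no control on the sign of $\rho$. They are not needed near a known solution.

First let $h_*$ be a geodesic body with asymmetric slices. Consider exteriors in free fall whose data tend to those of $h_*$ in $C^\infty$. Lemma 1 gives $h_0\to h_*$ in $C^5$, and hence $f_0=J_{h_0}\dot h_0\to0$ in $C^3$.

We use the operator $Q$ constructed for $h_*$, which serves for all nearby $h_0$ with a smaller $\delta$. We solve (13) with $v=0$ and $q(t_0)=0$. As long as $\|q\|_3$ is small, (14) gives

$$\|\dot q\|_3\le C(\|f_0\|_2+\|q\|_3).$$

Differentiating (13) once in time gives

$$\|\ddot q\|_3\le C(\|f_0\|_2+\|\dot f_0\|_2+\|q\|_3+\|\dot q\|_3).$$

The constants are uniform. By Gronwall's inequality the solution exists on $I$, and $q,\dot q,\ddot q$ tend to zero in $W^3\subset C^2$. Thus $h\to h_*$ in $C^2(I\times B)$. By (4) and (5), the density and the ordered principal stresses converge uniformly.

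Next let $h_*$ be spherically symmetric. We shall make it asymmetric without altering its surface data. Near the centre write $R=r\alpha$ and $\mathcal E^2=1-\kappa r^2$, where $\alpha(t,r)>0$ and $\kappa(r)$ are smooth and even in $r$. Any such pair gives a smooth solution of (6) near the centre. With $D=r\partial_r$,

$$8\pi\rho=\frac{(3+D)[\alpha(\dot\alpha^2+\kappa)]}{\alpha^2(1+D)\alpha},\qquad8\pi P_r=-\frac{2\alpha\ddot\alpha+\dot\alpha^2+\kappa}{\alpha^2},\qquad P_\perp=P_r+\frac{\alpha\,DP_r}{2(1+D)\alpha}.\tag{21}$$

Let $\zeta(s)$ be smooth, vanish for $s\le1$ and equal $1$ for $s\ge2$. Replace $\alpha$ by

$$\alpha(t,0)+\zeta(r/r_0)\,[\alpha(t,r)-\alpha(t,0)],$$

and treat $\kappa$ in the same way. These functions, and their derivatives with respect to $t$ and $D$, change by $O(r_0^2)$. So do the quantities (21).

For $r<r_0$ the metric is now $\alpha(t,0)^2\bar h$, with $\bar h$ of constant curvature. There we replace $\bar h$ by the metric (15), with $\chi$ supported in $r<r_0$. Equation (6) still holds, because $\dot h$ is a spatially constant multiple of $h$ in this region (compare [6]).

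Taking first $r_0$ and then $\epsilon$ small, we obtain a geodesic body with asymmetric slices and the same surface data. Its density and stresses are as close as we wish to the original ones. The first case now applies, and we conclude:

**Theorem 3.** *Let $h_*$ be a geodesic body which is spherically symmetric or has asymmetric slices, and let $\varepsilon>0$. Every exterior in free fall whose surface data are sufficiently close in $C^\infty$ to those of $h_*$ can be matched to a geodesic body whose density and ordered principal stresses differ from those of $h_*$ by less than $\varepsilon$ throughout $I\times B$.*

In particular, the strict inequalities $\rho>|P_i|$ and $\rho+\sum_iP_i>0$ are preserved if $h_*$ satisfies them on $I\times B$.

The theorem covers every vacuum metric sufficiently close to that of Schwarzschild in a neighbourhood of the surface of a geodesic sphere, whether or not it is stationary. To obtain $\Sigma$, launch geodesics orthogonally from the initial sphere, with velocities close to the original ones. By the Gauss lemma they remain orthogonal to the spheres of constant proper time. The surface data depend continuously on the metric.

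## 6 A Rotating Model

As an illustration we take the Kerr metric with $M>0$ in Doran's form [20],

$$ds^2=dt^2-\left[\frac{\varrho\,dr}{\sqrt{r^2+a^2}}+\frac{\sqrt{2Mr}}{\varrho}\,(dt-a\sin^2\theta\,d\phi)\right]^2-\varrho^2d\theta^2-(r^2+a^2)\sin^2\theta\,d\phi^2,\tag{22}$$

where $\varrho^2=r^2+a^2\cos^2\theta$. The form $dt$ has unit norm, so its dual vector

$$u=\partial_t-\frac{\sqrt{2Mr(r^2+a^2)}}{\varrho^2}\,\partial_r$$

is geodesic and irrotational. Choose any $r_1>0$ and $T>0$, and define $r_\Sigma(t,\theta)$ for $-T\le t\le0$ by

$$t=-\int_{r_1}^{r_\Sigma}\frac{s^2+a^2\cos^2\theta}{\sqrt{2Ms(s^2+a^2)}}\,ds .\tag{23}$$

This surface is smooth and in free fall. By Theorem 2, **for every $a$, the region $r\ge r_\Sigma$ of the Kerr spacetime is the exterior of a geodesic body**.

For $|a|\le M$ we may take $r_1<M+\sqrt{M^2-a^2}$, with $T$ as large as we wish. The body then falls from an arbitrarily large radius until it lies entirely inside the horizon.

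For $a=0$, equation (23) gives $r_\Sigma^{3/2}=r_1^{3/2}-\tfrac32\sqrt{2M}\,t$, which is the surface motion found in [1]. The data are those of the marginally bound Oppenheimer–Snyder ball,

$$h_{*ij}=r_\Sigma^2\,\delta_{ij},\qquad\rho_*=\frac{3M}{4\pi r_\Sigma^3},\qquad S=0 .$$

The data of (23) depend smoothly on $a$. Hence, given $M$, $r_1$, $T$ and $0<\varepsilon<1/4$, Theorem 3 provides, for all sufficiently small $|a|$, a source of the Kerr field with

$$|\rho-\rho_*|<\varepsilon\rho_*,\qquad|P_i|<\varepsilon\rho_* .\tag{24}$$

It satisfies the dominant and strong energy conditions throughout $-T\le t\le0$.

For $a\ne0$ these bodies cannot share the axial symmetry of their exterior. Suppose that some slice had a Killing field equal to $\partial_\phi$ on its boundary. Contracting (6) with this field and integrating over $B$ would give $\oint p_\phi\,dA=0$. Evaluated in (22), however, this is Komar's integral, equal to $\pm8\pi Ma$. The angular momentum is thus carried by a non-axisymmetric flow without vorticity, which explains why such sources do not appear in axially symmetric studies.

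The stresses in (24) cannot all be non-negative unless they vanish. Indeed, (2) gives $D_jS^{ij}=0$, where $D_j$ is the covariant derivative of $h$. The Gauss and Codazzi equations give $S^{ij}n_j=0$ on $\Sigma$. As in von Laue's theorem [21], it follows that

$$\int_BS^{ij}D_iD_j\Phi\;dV=0$$

for every smooth function $\Phi$. Our metrics can be taken $C^2$-close to $h_*$, so that $\Phi=|x|^2$ is strictly convex. Every slice on which $S$ is not identically zero therefore contains both pressures and tensions.

## 7 Conclusions

We have found that the geodesic condition can be integrated for an irrotational anisotropic fluid with no assumption of symmetry. It restricts the exterior field only by requiring the surface to fall freely. The spheres of [1, 3, 4] produce just the Schwarzschild family, whereas general geodesic bodies produce every vacuum field outside such a surface.

Near the spherical case this freedom is compatible with the energy conditions. In particular, there are collapsing bodies, arbitrarily close to dust, whose exterior is exactly a slowly rotating Kerr field and whose particles all follow geodesics.

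The limits of these results should be noted. The time interval is finite, although arbitrary. As in the general solutions of [1, 4], no equation of state is imposed. Theorem 2 asserts no energy condition, and none should be expected in that generality, since it includes exteriors of negative mass. Theorem 3 gives no explicit bound on the admissible spin. We have not determined whether a rapidly rotating Kerr black hole can be formed by a geodesic body satisfying the dominant energy condition, and we have not treated flows with vorticity.
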